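\documentclass[12pt]{article}
\usepackage{mathtools,fullpage,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\spo}{\mathring{\mathrm{s}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nul}{\varnothing}

\title{Slow-Coloring of Trees:\\ A Short Proof of the Puleo--West Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{slow-coloring game} on a graph $G$, Lister repeatedly marks a set
of uncolored vertices and is paid its size, after which Painter colors an
independent part of that set.  The total paid under optimal play is the
\emph{sum-color cost} $\spo(G)$.  Puleo and West found a recurrence that
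computes $\spo$ on forests in linear time.  We give a short, self-contained
proof of it.  The key fact is that $\spo(G)-|V(G)|$ is subadditive when two
graphs are glued at a vertex.  This removes the need to determine optimal
moves, and the two cases of the recurrence are proved together.  As a
by-product, we express the cost of a forest as a minimum over its
decompositions into stars.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{slow-coloring game} of Mahoney, Puleo, and West~\cite{MPW} has two
players, \emph{Lister} and \emph{Painter}, and starts with an uncolored graph
$G$.  While uncolored vertices remain, Lister marks a nonempty set $M$ of them
and earns $|M|$ points, and Painter replies by giving a new color to an
independent subset of $M$.  The largest total that Lister can force is the
\emph{sum-color cost} $\spo(G)$.  An empty reply would only raise the score
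and repeat the position, so we assume that Painter colors at least one vertex
in every round.

The parameter is a relative of sum-choosability (see~\cite{BBBD}) and of its
online version, sum-paintability~\cite{CMPW}.  In the latter, Painter must
declare in advance how often each vertex may be marked; in slow-coloring, only
the total number of marks matters.

Its values on trees are governed by the \emph{triangular numbers}
$t_k=\binom{k+1}2$.  For $m\ge0$, let $u_m$ be the nonnegative integer $k$ with
$t_k\le m<t_{k+1}$.  Thus $u_0=0$, and $u_{m+1}-u_m$ is $1$ when $m+1$ is
triangular and $0$ otherwise.  It was shown in~\cite{MPW} that the cost of an
$n$-vertex tree lies between $n+u_{n-1}$ and $\lfloor 3n/2\rfloor$, the values
for the star and the path.  Puleo and West~\cite{PW} then determined the cost of
every forest.  They call a vertex a \emph{stem} if at least one of its neighbors
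is a leaf and at most one is not.  Every forest with an edge has a stem.

\begin{theorem}[Main Theorem; Puleo--West~\cite{PW}]\label{thm:main}
An edgeless forest $T$ has cost $|V(T)|$.  For any stem $v$ of a forest $T$,
whose leaf neighbors form a set $R$ of size $r$,
\[
\spo(T)=
\begin{cases}
\spo(T-R-v)+r+1+u_r &\text{when $r+1$ is not triangular,}\\
\spo(T-R)+r+u_r &\text{when $r+1$ is triangular.}
\end{cases}
\]
\end{theorem}

From this they obtained a linear-time algorithm and a description of the
extremal trees, which Morris and Puleo~\cite{MP} later applied to highly
connected graphs.  For other sparse graphs, see Gutowski et
al.~\cite{GKMWZZ}.

The only earlier proof of Theorem~\ref{thm:main} that we know is the original
one.  It determines $\spo(T)$ to within $1$ by cutting an edge, classifies the
optimal first moves and replies on a star, and closes the gap with three further
inductions.  The two inductions for the upper bound both rely on that
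classification.

We cut at a vertex instead.  The quantity $w(G)=\spo(G)-|V(G)|$ is subadditive
over two subgraphs sharing one vertex (Lemma~\ref{lem:glue}).  A star centered
at the stem can be split off either at the stem or at its non-leaf neighbor, and
these two splittings give the entire upper bound.  A single strategy for Lister
matches the better of them.  The proof occupies Sections~\ref{sec:basic}
and~\ref{sec:main} and assumes no earlier results.  In Section~\ref{sec:stars}
we deduce a formula that is not recursive.

\begin{theorem}\label{thm:stars}
If $T$ is an $n$-vertex forest, then $\spo(T)=n+\min\sum_i u_{|E(S_i)|}$, where
the minimum is over all decompositions of $E(T)$ into stars $S_1,\ldots,S_q$.
\end{theorem}

Several ingredients come from earlier work.  Lemmas~\ref{lem:arith}
and~\ref{lem:star} are the easy part of the treatment of stars
in~\cite{MPW,PW}.  Lister's move in Lemma~\ref{lem:lower} is the one used there
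on stars and in \cite[Lemma~3.3]{PW}.  The device of hiding a marked vertex from
one of two subgames appears in \cite[Lemmas~2.3 and~3.2]{PW}, and the second of
those lemmas is our inequality~\eqref{eq:center}.  Finally,
Lemma~\ref{lem:glue} is a one-sided analogue of the cut-vertex formulas for
sum-choosability by Berliner et al.~\cite{BBBD} and for sum-paintability by
Carraher et al.~\cite{CMPW}.  What we add is that lemma, its use at a
\emph{leaf} of a star, and the merging of the two cases into the
identity~\eqref{eq:unified}.

\section{Basic Observations}\label{sec:basic}

Say that a mark is \emph{wasted} if the marked vertex is not colored in that
round.  Every vertex receives exactly one mark that is not wasted, so
\[
w(G)=\spo(G)-|V(G)|
\]
is the number of marks wasted under optimal play.  In these terms, the basic
recursion for the game reads as follows.

\begin{proposition}[\cite{MPW}]\label{pr:recur}
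If $G$ has at least one vertex, then
\[
w(G)=\max_{\nul\ne M\subseteq V(G)}\ \min_I\ \bigl(|M-I|+w(G-I)\bigr),
\]
where $I$ ranges over the nonempty independent subsets of $M$.
\end{proposition}
\begin{proof}
Answering $M$ with $I$ wastes $|M-I|$ marks and leaves the game on $G-I$.
\end{proof}

\begin{observation}\label{obs}
If $G$ has no edges, then $w(G)=0$.  Deleting vertices never increases $w$.
\end{observation}
\begin{proof}
Without edges, Painter can color everything that is marked.  Taking $M=\{x\}$ in
Proposition~\ref{pr:recur} gives $w(G)\ge w(G-x)$.
\end{proof}

Call an independent set $I\subseteq M$ a \emph{good reply} to $M$ in $G$ if
$|M-I|+w(G-I)\le w(G)$.  The empty set is a good reply exactly when $M=\nul$,
and every other $M$ has a good reply by Proposition~\ref{pr:recur}.

\begin{lemma}\label{lem:glue}
If $G=G_1\cup G_2$, where $G_1$ and $G_2$ share at most one vertex, then
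\[
w(G)\le w(G_1)+w(G_2).
\]
\end{lemma}
\begin{proof}
We induct on $|V(G)|$, the null graph being trivial.  Given a nonempty marked
set $M$, let $M_i=M\cap V(G_i)$, and let $I_i$ be a good reply to $M_i$ in
$G_i$.  If a shared vertex $x$ lies in exactly one of the replies, say in $I_2$,
then delete $x$ from $M_2$ and replace $I_2$ with a good reply to this smaller
set.  Since $x$ stays in $M_1$, we still have $M=M_1\cup M_2$.

Now a shared vertex lies in both replies or in neither, so $I=I_1\cup I_2$ meets
$V(G_i)$ exactly in $I_i$.  Hence $I$ is independent, and
$G-I=(G_1-I_1)\cup(G_2-I_2)$.  Also $I\ne\nul$, since some $M_i$ is nonempty.
By the induction hypothesis,
\[
|M-I|+w(G-I)\le\sum_{i=1}^2\bigl(|M_i-I_i|+w(G_i-I_i)\bigr)\le w(G_1)+w(G_2).
\qedhere
\]
\end{proof}

One of the two pieces will always be a star.  For stars we need only an upper
bound, which rests on a numerical fact.

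\begin{lemma}\label{lem:arith}
Let $1\le p\le m$.  If $p\le u_m$, then $u_{m-p}\ge u_m-1$.  If $p>u_m$, then
$u_{m-p}\le u_m-1$.
\end{lemma}
\begin{proof}
Let $k=u_m$.  In the first case, $m-p\ge t_k-k=t_{k-1}$.  In the second,
$m-p<t_{k+1}-(k+1)=t_k$.
\end{proof}

\begin{lemma}[\cite{MPW}]\label{lem:star}
$w(K_{1,m})\le u_m$ for all $m\ge0$.
\end{lemma}
\begin{proof}
We induct on $m$; the graph $K_{1,0}$ has no edges.  Suppose that Lister marks
$p$ leaves.  If the center is not marked, then Painter colors these leaves, and
the total waste is at most $u_{m-p}\le u_m$.  If the center is marked and
$p\le u_m$, then Painter colors the center; no edges remain, so the total waste
is $p$.  If the center is marked and $p>u_m$, then Painter colors the marked
leaves, and the total waste is at most $1+u_{m-p}\le u_m$, by
Lemma~\ref{lem:arith}.
\end{proof}

\section{Main Result}\label{sec:main}

Fix $T$, $v$, $R$, and $r$ as in Theorem~\ref{thm:main}.  For $0\le j\le r$,
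obtain $T_j$ from $T$ by deleting all but $j$ vertices of $R$, so that
$T_0=T-R$ and $T_r=T$.  Let
\[
T'=T-R-v \qquad\text{and}\qquad \eps=w(T_0)-w(T').
\]
We show that
\begin{equation}\label{eq:unified}
w(T_j)=w(T')+u_{j+\eps}.
\end{equation}
In other words, the rest of the forest acts on $v$ like $\eps$ additional
leaves.

\begin{lemma}\label{lem:upper}
We have $\eps\in\{0,1\}$, and $w(T_j)\le w(T')+u_{j+\eps}$ for $0\le j\le r$.
\end{lemma}
\begin{proof}
The graph $T_j$ is the union of $T_0$ and a star with $j$ edges that meets $T_0$
only at $v$.  It is also the union of $T'$ and the star formed by $v$ and all
its incident edges.  Since $v$ is a stem of $T$, this second star has at most
$j+1$ edges and at most one vertex in $T'$.  Lemmas~\ref{lem:glue}
and~\ref{lem:star} give
\begin{align}
w(T_j)&\le w(T_0)+u_j,\label{eq:center}\\
w(T_j)&\le w(T')+u_{j+1}.\label{eq:leaf}
\end{align}
Setting $j=0$ in~\eqref{eq:leaf} yields $\eps\le1$, and Observation~\ref{obs}
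yields $\eps\ge0$.  The claimed bound is~\eqref{eq:center} when $\eps=0$ and
is~\eqref{eq:leaf} when $\eps=1$.
\end{proof}

\begin{lemma}\label{lem:lower}
$w(T_j)\ge w(T')+u_{j+\eps}$ for $0\le j\le r$.
\end{lemma}
\begin{proof}
We induct on $j$.  Equality holds for $j=0$, since $u_\eps=\eps$.  For $j\ge1$,
let $k=u_{j+\eps}$.  Since $t_{j+1}>j+1\ge j+\eps$, we have $k\le j$, so Lister
can mark $v$ and $k$ vertices of $R$.

If Painter colors $v$, then $k$ marks are wasted.  The total waste is at least
$k+w(T_j-v)\ge k+w(T')$, by Observation~\ref{obs}.  Otherwise, the mark on $v$
is wasted and Painter colors $p$ vertices of $R$, where $1\le p\le k$.  By the
induction hypothesis and Lemma~\ref{lem:arith}, the total waste is then at least
\[
1+w(T_{j-p})\ge 1+w(T')+u_{j+\eps-p}\ge w(T')+k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The edgeless case is in Observation~\ref{obs}.  Lemmas~\ref{lem:upper}
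and~\ref{lem:lower} prove~\eqref{eq:unified}; take $j=r$.  If $r+1$ is not
triangular, then $u_{r+\eps}=u_r$, so $w(T)=w(T-R-v)+u_r$.  If $r+1$ is
triangular, then $u_{r+\eps}=u_r+\eps$, so $w(T)=w(T-R)+u_r$.  Adding $|V(T)|$
to both sides gives the two stated formulas.
\end{proof}

The absence of cycles was never used, so the recurrence holds at a stem of any
graph.  The exact value $\spo(K_{1,r})=r+1+u_r$ was not used either; it is the
case of~\eqref{eq:unified} in which $T'$ is the null graph.

\section{Star Decompositions of Forests}\label{sec:stars}

Repeated use of Lemma~\ref{lem:glue} gives Painter a strategy for each way of
breaking a forest into stars.  Theorem~\ref{thm:stars} says that one of these
strategies is optimal.

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
Given a decomposition $S_1,\ldots,S_q$, start with the isolated vertices of $T$
and add the stars one at a time, keeping the part already built within each
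component of $T$ connected.  Two edge-disjoint connected subgraphs of a forest
share at most one vertex, so Lemmas~\ref{lem:glue} and~\ref{lem:star} give
$w(T)\le\sum_i u_{|E(S_i)|}$.

We find a decomposition with equality by induction on $|V(T)|$, taking the empty
one when $T$ has no edges.  Otherwise, let $v$, $R$, and $r$ be as in
Theorem~\ref{thm:main}.  If $r+1$ is triangular, then add the star formed by the
edges from $v$ to $R$ to such a decomposition of $T-R$.  If not, then add the
star formed by all edges at $v$ to such a decomposition of $T-R-v$; this star
has $r$ or $r+1$ edges, and $u_{r+1}=u_r$.  In both cases the new star
contributes $u_r$, so the sum equals $w(T)$ by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
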